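# Optimal rates and the minimal penalty for nonparametric maximum likelihood in multiple change-point problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonparametric multiple change-point detection (NMCD) procedure of Zou, Yin, Feng and Wang (2014) segments a sequence by maximizing an integrated binomial likelihood. Its existing guarantees deteriorate polynomially in the number $K$ of change-points. Let $\lambda$ be the shortest segment length and $\eta$ the smallest signal strength. For $\eta$ bounded away from zero and $\lambda\gtrsim(\log n)^2$, we show that the largest localization error of NMCD is $O_p\{\log(K+1)\log(n/\lambda)\}$. Both the rate and the spacing condition are minimax optimal. The information criterion needs no upper bound on $K$, and the critical penalty for its consistency is $\frac12(\log n)^2$, including the constant. For vanishing signals, the minimax rate is $\eta^{-1}\log(K+1)\log\{n/(\lambda\eta)\}$ and the detection boundary is $\lambda\eta\asymp\log n\log(n/\lambda)$. A screening algorithm attains this rate down to the boundary.

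## 1. Introduction

Data sequences often have to be divided into homogeneous segments when little is known about the distributions involved. We consider independent observations with

$$X_i\sim F_k,\qquad i\in S_k=[\tau_{k-1},\tau_k),\quad k=1,\dots,K+1, \tag{1.1}$$

where $1=\tau_0<\tau_1<\dots<\tau_{K+1}=n+1$, $K\ge1$ and $F_k\ne F_{k+1}$. All of these quantities may depend on $n$. Write $n_k=|S_k|$, $\lambda_k=\min(n_k,n_{k+1})$ and $\lambda=\min_k\lambda_k$.

Zou, Yin, Feng and Wang (2014), abbreviated ZYFW, introduced NMCD for this model. They measure the $k$th change by an integrated Kullback–Leibler divergence $\eta_k$ and assume that $\eta=\min_k\eta_k$ is a positive constant. Their Theorem 1 bounds the localization errors by any $\delta_n=o(\lambda)$ such that $K^3(\log K)^2(\log\delta_n)^2/\delta_n\to0$. Their Theorem 2 selects $K$ with the penalty $\zeta_n=\bar K^3(\log\bar K)^2(\log n)^{2+c}$, where $\bar K$ is a known upper bound on $K$. It requires $\lambda/(\bar K\zeta_n)\to\infty$, and hence $K=o(n^{1/5})$. Haynes, Fearnhead and Eckley (2017) gave a faster implementation. The cubic dependence on $K$ persists in the work of Banerjee, Lei and Mehrotra (2026) on a related criterion for Markov chains.

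Sharper results exist for other procedures and other measures of change. For changes in the mean, Cho and Kirch (2022) and Verzelen et al. (2023) showed that the largest error grows like $\log(K+1)$. For the Kolmogorov distance $\kappa_k=\|F_k-F_{k+1}\|_\infty$, Dümbgen (1991) obtained the rate $\kappa_1^{-2}$ when $K=1$. Padilla et al. (2021) obtained errors of order $\kappa_k^{-2}\log n$ when $\lambda\min_k\kappa_k^2\gtrsim\log n$. Anastasiou and Fryzlewicz (2025) give errors $O_p(\kappa_k^{-2})$ when $\lambda_k\kappa_k^2\gtrsim\log n$. Pilliat, Carpentier and Verzelen (2023) established the tight detection condition $\lambda_k\kappa_k^2\gtrsim\log(n/\lambda_k)$.

These results do not settle the problem of ZYFW, whose signal strength gives extra weight to the tails. For constant $\eta$, the distance $\kappa_k$ can be of order $1/\log(n/\lambda)$. The Kolmogorov guarantees then require $\lambda\gtrsim(\log n)^3$ and give errors no smaller than order $\log^2(n/\lambda)$.

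Our goal is to determine the optimal form of the two theorems of ZYFW. The main device is to condition on the unordered sample in each true segment. The random weight in the likelihood then becomes fixed, and Jensen's inequality carries binomial tail bounds over to the integrated likelihood.

Section 2 contains the results for NMCD and the lower bounds. Section 3 treats the weakest signals, and Section 4 concludes. All proofs are in the Appendix. Throughout, $n\ge3$, the letters $c,C$ denote positive absolute constants that may change from line to line, and $C_0$ is a sufficiently large absolute constant.

## 2. Nonparametric multiple change-point detection

### 2.1. NMCD method

As in ZYFW, the $F_k$ are assumed continuous. Let $\hat F_I$ be the empirical distribution function of $\{X_i:i\in I\}$, and let $\hat F_n$ be that of the whole sample. Put

$$\mu=\sum_{l=2}^{n-1}\frac{n}{l(n-l)}\,\delta_{X_{(l)}},$$

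where $X_{(1)}<\dots<X_{(n)}$ are the order statistics. If $\tau_1'<\dots<\tau_L'$ cut the sample into intervals $I_0,\dots,I_L$, the NMCD objective is

$$R_n(\tau'_1,\dots,\tau'_L)=\sum_{j=0}^L|I_j|\int\{\hat F_{I_j}\log\hat F_{I_j}+(1-\hat F_{I_j})\log(1-\hat F_{I_j})\}\,d\mu .$$

Let $(\hat\tau_1,\dots,\hat\tau_K)$ be any maximizer with $L=K$. Let $\hat K$ be any minimizer, over all $0\le L\le n-1$, of

$$\mathrm{BIC}_L=-\max R_n(\tau'_1,\dots,\tau'_L)+L\zeta_n .$$

Write $H(p,q)=p\log(p/q)+(1-p)\log\{(1-p)/(1-q)\}$. With $F=n^{-1}\sum_kn_kF_k$ and $\bar F_k=(F_k+F_{k+1})/2$, the signal strengths are

$$\eta_k=\int\frac{H(F_k,\bar F_k)+H(F_{k+1},\bar F_k)}{F(1-F)}\,dF,\qquad \eta=\min_k\eta_k .$$

This is the quantity in assumption (A4) of ZYFW, with the pooled distribution at sample size $n$ in place of its limit. We therefore do not need their convergence assumption (A3). Finally, set

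$$\ell_k=\log\frac{n}{\lambda_k\min(\eta_k,1)},\qquad \ell=\log\frac{n}{\lambda\min(\eta,1)},\qquad \psi=\frac{\ell\log(K+1)}{\eta}.$$

### 2.2. Finite-sample and asymptotic theory

The first theorem bounds each error in terms of the two adjacent segment lengths and the strength of that change.

**Theorem 1.** *Suppose that $\min_k\lambda_k\eta_k\ge C_0^2(\log n)^2$. There is an event $\Omega$ with $\Pr(\Omega)\ge1-C/n$ such that, for all $k$ and $x\ge1$,*

$$\Pr\Big(\Omega\cap\Big\{|\hat\tau_k-\tau_k|>\frac{Cx(x+\ell_k)}{\eta_k}\Big\}\Big)\le Ce^{-x}. \tag{2.1}$$

Take $x=y\log(K+1)$ with $y\ge2$, note that $\log(K+1)\le\ell$, and sum over $k$. This gives the following.

**Corollary 1.** *Under the same condition, $\max_k|\hat\tau_k-\tau_k|=O_p(\psi)$. If $\eta$ is bounded away from zero, then*

$$\max_k|\hat\tau_k-\tau_k|=O_p\{\log(K+1)\log(n/\lambda)\}.$$

For constant $\eta$ and segments of comparable length, the error is $O_p\{\log^2(K+1)\}$, and $K$ may be of order $n/(\log n)^2$. The condition of ZYFW requires $\delta_n\gg K^3(\log K)^4$.

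The next theorem concerns the choice of $K$. On $\{\hat K=K\}$, the selected change-points are those of Theorem 1.

**Theorem 2.**

(i) *If $\zeta_n\ge C_0(\log n)^2$ and $\min_k\lambda_k\eta_k\ge C_0\zeta_n$, then $\Pr(\hat K=K)\ge1-C/n$.*

(ii) *Suppose that $\eta\ge n^{-o(1)}$ and $\min_k\lambda_k\eta_k/\zeta_n\to\infty$. If $\liminf\zeta_n/(\log n)^2>1/2$, then $\Pr(\hat K=K)\to1$.*

(iii) *If $\limsup\zeta_n/(\log n)^2<1/2$, there is a sequence of models with $K=1$, $\lambda=\lfloor n/2\rfloor$ and $\eta\ge c$ for which $\Pr(\hat K=K)\to0$.*

ZYFW recommended $\zeta_n=\frac12(\log n)^{2.1}$ in practice. Part (ii) justifies this choice for a diverging number of change-points. The failure in (iii) comes from isolating one extreme observation, a mechanism that Fearnhead and Rigaill (2019) described for unbounded losses.

For the lower bounds, let $\mathcal P(n,K,\lambda,\eta)$ be the class of models (1.1) with continuous $F_k$, all $n_k\ge\lambda$ and all $\eta_k\ge\eta$. Here $\lambda$ is a positive integer, and $\ell,\psi$ are computed from the parameters of the class.

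**Theorem 3.** *Let $K\ge3$, $n\ge4K\lambda$ and $0<\eta\le48^{-2}$. Every estimator $(\check\tau_1,\dots,\check\tau_K)$ satisfies the following, with suprema over $\mathcal P(n,K,\lambda,\eta)$.*

(i) $\sup\Pr\{\max_k|\check\tau_k-\tau_k|\ge\min(\lambda/2,\psi/64)\}\ge1/5$.

(ii) *If $\lambda\eta\le\frac1{96}\log n\log(n/\lambda)$, then* $\sup\Pr\{\max_k|\check\tau_k-\tau_k|\ge\lambda/2\}\ge2/5$.

Outside the range of (ii) we have $\psi\le C\lambda$, so (i) matches Corollary 1. Part (ii) shows that the condition of Theorem 1 has the optimal order whenever $\lambda\le n^{1-c}$. In particular, for constant $\eta$ the shortest admissible spacing has order $(\log n)^2$.

**Remark 1.** Theorem 1 of ZYFW has no condition relating $\lambda$ to $n$, but one is needed even for fixed distributions. Let $K=2$, $F_1=F_3=U(0,1)$ and $F_2=U(0,1/2)$. Place the middle segment, of length $\lambda=o(\log n)$, at one of $N\asymp n/\lambda$ disjoint positions. Each likelihood ratio against a uniform sample is at most $2^\lambda$. Hence any estimator finds the position with average probability at most $2^\lambda/N\to0$. This is the usual obstruction in scan problems [Chan and Walther (2013)].

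## 3. Implementation for weak signals

### 3.1. Algorithm

When $\lambda=n^{1-o(1)}$, a gap remains between the condition of Theorem 1 and Theorem 3(ii). We close it with a multiscale procedure. Define

$$h^2(p,q)=(\sqrt p-\sqrt q)^2+(\sqrt{1-p}-\sqrt{1-q})^2,\qquad \rho^2(P,Q)=\int h^2\{P(u),Q(u)\}\,d\mu(u),$$

and $W=2\log(en)$. Let $\varrho$ be either the pseudometric $\rho/\sqrt W$ or the Kolmogorov distance. For $0<\alpha\le1/2$, put $\sigma^2(m)=32m^{-1}\log\{22n/(\alpha m)\}$.

**Screening algorithm.**

(i) Flag each window $[t-m,t+m)$ for which $\varrho(\hat F_{[t-m,t)},\hat F_{[t,t+m)})>2\sigma(m)$.

(ii) Visit the flagged windows in order of increasing length. Retain a window if it is disjoint from those already retained.

(iii) Let $\tilde F_1,\tilde F_2,\dots$ be the empirical distribution functions of the gaps before, between and after the retained windows. For an empty gap, use any distribution function.

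(iv) In the $k$th retained window, compare every pair of indices $s<t$. Say that $t$ beats $s$ if $\varrho(\hat F_{[s,t)},\tilde F_k)<\varrho(\hat F_{[s,t)},\tilde F_{k+1})$, and that $s$ beats $t$ otherwise. The score of an index is its largest distance to an index that beats it, or zero if there is none. Let $\tilde\tau_k$ minimize the score.

Steps (i) and (ii) are the bottom-up aggregation of Pilliat, Carpentier and Verzelen (2023). Step (iv) applies the principle of estimation by pairwise tests [Birgé (2006)] to the location.

### 3.2. Guarantees

Once $\varrho$ is chosen, the only tuning parameter is the error level $\alpha$.

**Theorem 4.** *In each case below, there is an event $\Omega'$ of probability at least $1-2\alpha-4n^{-2}$ on which the algorithm returns exactly $K$ points.*

(i) *Let $\varrho=\rho/\sqrt W$, and suppose that $\lambda_k\eta_k\ge C_0\log n\log\{n/(\alpha\lambda_k)\}$ for all $k$. Then (2.1) holds for $\Omega'$ and $\tilde\tau_k$.*

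(ii) *Let $\varrho$ be the Kolmogorov distance, and suppose that $\lambda_k\kappa_k^2\ge C_0\log\{n/(\alpha\lambda_k)\}$ for all $k$. Then, even without continuity,*

$$\Pr(\Omega'\cap\{|\tilde\tau_k-\tau_k|>Cx/\kappa_k^2\})\le Ce^{-x}\qquad(x\ge1).$$

For fixed $\alpha$, part (i) matches both parts of Theorem 3. The detection condition in (ii) is that of Pilliat, Carpentier and Verzelen (2023). What (ii) adds is the exponential tail at scale $\kappa_k^{-2}$ under that condition.

## 4. Concluding remarks

Under the signal assumption of ZYFW, NMCD is minimax rate optimal without modification, and its penalty need not depend on $K$. The factor $\ell$ in $\psi$ reflects the worst case over distributions that may vary with $n$. For a fixed finite list of distributions, Theorem 4(ii) gives $O_p\{\log(K+1)\}$.

Our lower bounds assume $K\ge3$, $n\ge4K\lambda$ and $\eta$ below a constant. We have not determined the critical penalty for polynomially small $\eta$, nor analyzed the continuity correction that ZYFW use in computation. Apart from the constant $1/2$, no constants have been optimized.

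## Appendix

We use the standard inequalities

$$(p-q)^2\le h^2(p,q)\le H(p,q)\le\frac{(p-q)^2}{q(1-q)},\qquad h^2(p,q)\le2|p-q|.$$

Together with the triangle inequality for $h$, they give

$$\tfrac12h^2(F_k,F_{k+1})\le H(F_k,\bar F_k)+H(F_{k+1},\bar F_k)\le2h^2(F_k,F_{k+1}). \tag{A.1}$$

Let $\hat p$ be the mean of $m$ draws, with or without replacement, from a binary population with mean $p$. By Hoeffding (1963, Theorem 1 and Section 6),

$$\Pr\{mH(\hat p,p)>y\}\le2e^{-y},\quad\text{so that}\quad Ee^{\beta mH(\hat p,p)}\le\frac{1+\beta}{1-\beta}\quad(0<\beta<1). \tag{A.2}$$

Since $n/\{l(n-l)\}=1/l+1/(n-l)$, we have $\mu(\mathbb R)\le W$ and, for $0<a,a'\le n$,

$$\mu\{n\hat F_n\ge a,\ n(1-\hat F_n)\ge a'\}\le\log(en/a)+\log(en/a'). \tag{A.3}$$

Let $\mathcal F$ be generated by the order statistics of the separate segments $S_k$. Given $\mathcal F$, the measure $\mu$ and the functions $G_k=\hat F_{S_k}$ are fixed, and the segments are independently and uniformly permuted. Put $\hat\eta_k=\rho^2(G_k,G_{k+1})$. Call an interval $I$ *pure* if it lies in some $S_k$, and then set

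$$\xi(I)=|I|\int H(\hat F_I,G_k)\,d\mu,\qquad \xi(\emptyset)=0.$$

Cutting any interval $I$ into pieces $J$ raises $R_n$ by $\sum_J|J|\int H(\hat F_J,\hat F_I)\,d\mu$. In particular, merging adjacent intervals $D$ and $B$ lowers $R_n$ by

$$M(D,B)=\min_P\int\{|D|H(\hat F_D,P)+|B|H(\hat F_B,P)\}\,d\mu, \tag{A.4}$$

where the minimum is attained at $P=\hat F_{D\cup B}$.

The first lemma controls the noise.

**Lemma 1.** *Let $I_1\subset I_2\subset\cdots\subset S_k$ be fixed intervals with $|I_d|=d$. Let $1\le m\le n_k$ and $x\ge1$.*

(i) *With probability at least $1-3e^{-x}$, $\ \max_{d\ge m}\xi(I_d)/d\le2Wx/m$.*

(ii) *With probability at least $1-Ce^{-x}$, $\ \max_{d\ge m}\xi(I_d)/d\le Cx\{x+\log(nm/n_k)\}/m$.*

*Proof.* Condition on $\mathcal F$. By exchangeability, $\hat F_{I_d}$ is a reverse martingale in $d$. Hence $Z_d(U)=\int_UH(\hat F_{I_d},G_k)\,d\mu$ is a reverse submartingale for each fixed set $U$. If $\mu(U)\le w$, then Jensen's inequality and (A.2) give $E\exp\{mZ_m(U)/(2w)\}\le3$. Doob's inequality yields

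$$\Pr\{\max_{d\ge m}Z_d(U)>2wx/m\}\le3e^{-x}. \tag{A.5}$$

Taking $U=\mathbb R$ proves (i).

For (ii), let $v=m\min(G_k,1-G_k)$ and $U_j=\{u:v(u)\ge e^{-2x-j}\}$. We have $n\hat F_n\ge n_kG_k$ and $n(1-\hat F_n)\ge n_k(1-G_k)$. So (A.3) gives

$$\mu(U_j)\le w+2j,\qquad w=2\{1+2x+\log(nm/n_k)\}.$$

On $U_0$ we apply (A.5).

For $u\notin U_0$, put $Y=mH\{\hat F_{I_m}(u),G_k(u)\}$. With probability at least $1-v$, no observation of $I_m$ lies on the rarer side of $u$, and then $Y=-m\log(1-v/m)\le2v$. Also $EY^2\le4$ by (A.2). The Cauchy–Schwarz inequality gives $EY\le4\sqrt v$. Therefore

$$E\,mZ_m(U_0^c)\le\sum_{j\ge1}4e^{-x-(j-1)/2}(w+2j)\le Cwe^{-x}.$$

By Doob's inequality, $\max_{d\ge m}Z_d(U_0^c)\le w/m$ except with probability $Ce^{-x}$. ∎

The second lemma shows that the random weight preserves the signal.

**Lemma 2.** *There is an event $\Omega_0$ with $\Pr(\Omega_0)\ge1-4n^{-2}$ such that, for every $k$,*

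$$\Pr(\Omega_0\cap\{\hat\eta_k<\eta_k/432\})\le C\exp(-c\lambda_k\eta_k/\log n).$$

*Proof.* By enlarging $C$, we may assume $\lambda_k\eta_k\ge576\log n$. Put

$$V=F(1-F),\qquad \omega=\frac{1\{nV\ge9\log n\}}{nV},\qquad \mu'=\frac19\sum_i\omega(X_i)\delta_{X_i}.$$

Given $X_i=u$ with $\omega(u)>0$, Chernoff's bound shows that the rank $l$ of $X_i$ satisfies $2\le l\le3nF(u)$ and $1\le n-l\le3n\{1-F(u)\}$, except with probability $4n^{-3}$. Let $\Omega_0$ be the event that this holds for all such $i$. On $\Omega_0$ we have $\mu\ge\mu'$.

Since $|F_k-F_{k+1}|\le(n/\lambda_k)\min(F,1-F)$, the function $g=h^2(F_k,F_{k+1})$ satisfies $g\le4nV/\lambda_k$. Thus $\sum_i\omega(X_i)g(X_i)$ has independent terms in $[0,4/\lambda_k]$. The set $\{\omega=0\}$ has $F$-measure at most $36n^{-1}\log n$. By (A.1), the mean of the sum is therefore at least

$$\eta_k/2-144\lambda_k^{-1}\log n\ge\eta_k/4.$$

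Chernoff's bound gives $\int g\,d\mu'\ge\eta_k/72$, except with probability $\exp(-\lambda_k\eta_k/128)$.

Next let $Y=n_jh^2(G_j,F_j)$ with $j\in\{k,k+1\}$. Let $Y'$ be the same function after $X_i$ is replaced by an independent copy. Then $Y\le2Y'+4$, so (A.2) gives $E(e^{Y(X_i)/4}\mid X_i)\le3e$. On $\Omega_0$, Jensen's inequality yields

$$\exp\Big(\frac1{4W}\int Y\,d\mu'\Big)\le1+\frac1W\int e^{Y/4}\,d\mu'.$$

The right side has bounded expectation, because $E\mu'(\mathbb R)\le\frac29\log n$. Hence $\Pr(\Omega_0\cap\{\int Y\,d\mu'>4Wy\})\le Ce^{-y}$.

Finally, $h^2(G_k,G_{k+1})\ge g/3-h^2(G_k,F_k)-h^2(G_{k+1},F_{k+1})$. Outside the exceptional events, integrating against $\mu'$ gives $\hat\eta_k\ge\eta_k/216-8Wy/\lambda_k$. Take $y=\lambda_k\eta_k/(3456W)$. ∎

The third lemma is deterministic. It bounds the cost of attaching a pure interval to an interval that need not be pure.

**Lemma 3.** *Let $D\subset S_k$ be adjacent to an interval $B$, and write $d=|D|$, $m=|B|$.*

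(i) *For $s\ge1$ and $0<\theta\le1/2$,*

$$M(D,B)\le(1+1/s)\xi(D)+4(s\theta^{-s}d+\theta m)\rho^2(\hat F_B,G_k).$$

(ii) *If $d\le m/4$ and $B_0\subset B\cap S_k$ is an interval with $|B_0|\ge m/2$, then*

$$M(D,B)\le2\xi(D)+128d\rho^2(\hat F_B,G_k)+16\sqrt{d/m}\,\xi(B_0).$$

*Proof.* Fix $u$. Write $z=\hat F_D(u)$, $p=\hat F_B(u)$, $q=G_k(u)$ and $r=(1-\theta)p+\theta q$. With $0/0=0$, put

$$\chi=\frac{(p-q)^2}r+\frac{(p-q)^2}{1-r}.$$

The likelihood ratio $Q$ of Bernoulli$(q)$ to Bernoulli$(r)$ is at most $1/\theta$. The variational inequality for relative entropy, followed by Taylor's formula for $Q^{s+1}$ at $1$, gives

$$sE_z\log Q\le H(z,q)+\log E_rQ^{s+1}\le H(z,q)+\tfrac12s(s+1)\theta^{1-s}\chi .$$

Now $H(z,r)=H(z,q)+E_z\log Q$ and $H(p,r)\le\theta^2\chi$. Taking $P(u)=r$ in (A.4),

$$M(D,B)\le(1+1/s)\xi(D)+(s\theta^{1-s}d+\theta^2m)\int\chi\,d\mu. \tag{A.6}$$

We have $(p-q)^2\le4\max(p,q)(\sqrt p-\sqrt q)^2$ and $r\ge\theta\max(p,q)$. The same holds for $1-p,1-q,1-r$. Thus $\chi\le4h^2(p,q)/\theta$, which proves (i).

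For (ii), let $p_0=\hat F_{B_0}(u)$, so that $p_0\le2p$. There are two cases.

- If $p\ge q/8$, then $r\ge\max(p,q)/16$, so $(p-q)^2/r\le64(\sqrt p-\sqrt q)^2$.
- If $p<q/8$, then $p_0<q/4$, so $(p-q)^2/r\le q/\theta\le4(\sqrt{p_0}-\sqrt q)^2/\theta$.

Treating the complements in the same way gives $\chi\le64h^2(p,q)+4h^2(p_0,q)/\theta$. Now use (A.6) with $s=1$ and $\theta=\sqrt{d/m}$. ∎

Let $b_n=6W\log n$. Let $\Omega$ be the event that $\xi(I)\le b_n$ for all pure $I$ and $\hat\eta_k\ge\eta_k/432$ for all $k$. Lemma 1(i) with $x=3\log n$ and Lemma 2 show that $\Pr(\Omega)\ge1-C/n$ when $\min_k\lambda_k\eta_k\ge C_0^2(\log n)^2$.

The next proposition compares a fitted segmentation with local modifications of it, as is customary for least squares [Wang, Yu and Rinaldo (2020)]. Put

$$\bar\zeta=\zeta_n+b_n,\qquad \epsilon=\max_k\frac{16\bar\zeta}{\lambda_k\hat\eta_k}.$$

Fix a segmentation minimizing the BIC. Let $t_k$ be a fitted change-point nearest to $\tau_k$, and set $t_0=1$, $t_{K+1}=n+1$. Let $j_k$ be the number of fitted points strictly between $t_{k-1}$ and $t_k$. Let $\Gamma_k$ be the sum of $\xi$ over the pieces into which the fitted points cut $S_k$.

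**Proposition 1.** *Suppose that $\Omega$ occurs and $\epsilon\le1/8$.*

(i) *Every fitted segment $I$ satisfies $|I\cap S_k|\,\rho^2(\hat F_I,G_k)\le4\bar\zeta$ for all $k$. The points $t_k$ exist, and $|t_k-\tau_k|\le16\bar\zeta/\hat\eta_k\le\epsilon\lambda_k$.*

(ii) *If $\hat K\ne K$, there is a run of indices $k_1\le k\le k_2$, all with $j_k\ge1$, such that for every $s\ge1$,*

$$\zeta_n\sum_{k=k_1}^{k_2}j_k\le\sum_{k=k_1}^{k_2}\Gamma_k+(1+1/s)\{\xi(D_-)+\xi(D_+)\}+C_s\epsilon^{1/(s+1)}\bar\zeta. \tag{A.7}$$

*Here $D_-=[t_{k_1-1},\tau_{k_1-1})$ and $D_+=[\tau_{k_2},t_{k_2})$ may be empty, and $C_s$ depends only on $s$.*

(iii) *If $\zeta_n\ge16b_n$ and $\epsilon$ is below a small absolute constant, then $\hat K=K$.*

*Proof.* (i) Cutting $J=I\cap S_k$ out of $I$ takes at most two new points, so $|J|\rho^2(\hat F_J,\hat F_I)\le2\zeta_n$. Also $|J|\rho^2(\hat F_J,G_k)\le b_n$. The triangle inequality gives the first assertion.

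If $\tau_k$ is not a fitted point, apply this assertion twice to the fitted segment $I$ that straddles it. We obtain

$$\min(|I\cap S_k|,|I\cap S_{k+1}|)\le16\bar\zeta/\hat\eta_k<\lambda_k.$$

So an endpoint of $I$ is a fitted point within this distance of $\tau_k$.

(ii) By (i), the $t_k$ are strictly increasing, so $\hat K=K+\sum_kj_k$. Take a maximal run of indices with $j_k\ge1$. By the choice of the $t_k$, the $j_k$ extra points lie strictly between $\tau_{k-1}$ and $\tau_k$. Modify the segmentation in three steps.

1. Insert $\tau_{k_1-1},\dots,\tau_{k_2}$. This does not lower $R_n$.
2. Delete all points interior to $S_{k_1},\dots,S_{k_2}$. This lowers $R_n$ by $\sum\Gamma_k$.
3. Delete $t_{k_2}$ if $D_+\ne\emptyset$, and delete $t_{k_1-1}$ if $D_-\ne\emptyset$.

Deleting $t_{k_2}$ in step 3 costs $M(D_+,B)$, where $B=[t_{k_2},t_{k_2+1})$. By maximality of the run, $B$ is a fitted segment. Part (i) gives $|B\cap S_{k_2+1}|\ge\frac34n_{k_2+1}$ and $|B|\le\frac98n_{k_2+1}$. Hence $|B|\rho^2(\hat F_B,G_{k_2+1})\le6\bar\zeta$ and $|D_+|\le2\epsilon|B|$. Lemma 3(i) with $\theta=\frac12\epsilon^{1/(s+1)}$ bounds the cost by

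$$(1+1/s)\xi(D_+)+C_s\epsilon^{1/(s+1)}\bar\zeta.$$

The left end is symmetric. The new segmentation has $\sum_{k=k_1}^{k_2}j_k$ fewer points, so optimality gives (A.7).

(iii) We have $\Gamma_k\le(j_k+3)b_n\le4j_kb_n$ along the run. With $s=1$, (A.7) would imply $\zeta_n\le8b_n+C\sqrt\epsilon\,\bar\zeta$, which is false. ∎

**Proof of Theorem 1.** Work on $\Omega$, and use the auxiliary penalty $\zeta_n=C_0(\log n)^2$. Then $\zeta_n\ge16b_n$ and $\epsilon\le C/C_0$. By Proposition 1(iii), every BIC minimizer has $K$ points. Hence $(\hat\tau_1,\dots,\hat\tau_K)$ minimizes the BIC, and $\hat\tau_k=t_k$.

Suppose that $d=t_k-\tau_k>0$; the other case is symmetric. Put

$$A=[t_{k-1},\tau_k),\qquad D=[\tau_k,t_k),\qquad B=[t_k,t_{k+1}).$$

Moving $t_k$ to $\tau_k$ cannot raise $R_n$, so

$$d\rho^2(\hat F_D,\hat F_{A\cup D})\le M(A,D)\le M(D,B).$$

By Proposition 1(i), both $\rho^2(\hat F_{A\cup D},G_k)$ and $\rho^2(\hat F_B,G_{k+1})$ are at most $\epsilon\hat\eta_k$.

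Let $B_0$ be $S_{k+1}$ with $\lfloor n_{k+1}/8\rfloor$ indices removed from each end. This nonrandom interval lies in $B$, and we have $|B_0|\ge|B|/2$ and $d\le|B|/6$. The triangle inequality and Lemma 3(ii) give

$$d\hat\eta_k\le3\{\epsilon d\hat\eta_k+M(D,B)+\xi(D)\}\le C\{\epsilon d\hat\eta_k+\xi(D)+\sqrt{d/\lambda_k}\,\xi(B_0)\}.$$

Since $\epsilon$ is small, the first term can be absorbed. Thus

$$\eta_k\le C\{\xi(D)/d+\xi(B_0)/\sqrt{d\lambda_k}\}. \tag{A.8}$$

Fix an integer $m\le\lambda_k$. Apply Lemma 1(ii) to the intervals $[\tau_k,\tau_k+d)$, and Lemma 1(i) to get $\xi(B_0)\le2Wx$. Note that $W\sqrt{m/\lambda_k}\le2\{2+\log(nm/\lambda_k)\}$. Except with probability $Ce^{-x}$, the right side of (A.8) is then, for all $d\ge m$, at most

$$Cx\{x+\log(nm/\lambda_k)\}/m. \tag{A.9}$$

Choose $m=\lceil ax(x+\ell_k)/\eta_k\rceil$ with $a\ge2$. Then

$$\log(nm/\lambda_k)\le\ell_k+\log\{1+ax(x+\ell_k)\}\le C(x+\ell_k)\log a.$$

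So (A.9) is at most $C\eta_k(\log a)/a$. For a large absolute constant $a$, this contradicts (A.8) unless $d<m$. If $m>\lambda_k$, then $d<m$ holds already by Proposition 1(i). This proves (2.1). ∎

The constant $1/2$ requires bounds with no loss in the exponent. Consider a uniformly permuted word of length $N$ on at most three letters, with frequency vector $p$. For a partition into intervals $J$ with frequency vectors $p_J$, put $\Lambda=\sum_J|J|\,\mathrm{KL}(p_J\|p)$. Write $\Lambda_d$ for a single cut after position $d$.

**Lemma 4.** *For $0<\beta<1$, we have $Ee^{\beta\Lambda_d}\le C_\beta$ and $E\max_de^{\beta\Lambda_d}\le C_\beta\log(eN)$.*

*Proof.* We may assume $0<d<N$. First take a binary word with $s$ ones, where $0<s<N$. Let $Z$ count the ones in the first $d$ places, and write $\Lambda_d=\Lambda(Z)$. Fix a possible value $z\ge ds/N$.

Let $P_0$ be the law of $N$ independent Bernoulli$(s/N)$ variables. Let $P_1$ be the product law with parameter $z/d$ in the first $d$ places and $(s-z)/(N-d)$ in the others. Let $T$ be the total, with variances $V_0$ and $V_1$ under these laws. On $\{T=s,Z\ge z\}$ we have $dP_1/dP_0\ge e^{\Lambda(z)}$. Hence

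$$\Pr(Z\ge z)\le e^{-\Lambda(z)}\frac{P_1(T=s)}{P_0(T=s)}\le Ce^{-\Lambda(z)}\Big(\frac{1+V_0}{1+V_1}\Big)^{1/2}.$$

Here the denominator is bounded by Stirling's formula. The numerator is bounded by Fourier inversion, using $|E_1e^{itT}|\le\exp\{-2V_1\sin^2(t/2)\}$.

Since $(p-q)^2\le H(p,q)$, we have $V_0-V_1\le\Lambda(z)$. The lower tail is symmetric, and $\Lambda(z)$ is monotone on each side of $ds/N$. Thus $\Pr(\Lambda_d\ge y)\le C(1+y)^{1/2}e^{-y}$, which proves the first bound for two letters.

For three letters, $\Lambda_d$ is the sum of two binary statistics. One compares the first letter with the others, and the other is computed from the subword of the remaining two letters. Given the positions of the first letter, this subword is uniformly permuted. The first bound follows.

For the maximum, let $y_d$ be the frequency vector of the first $d$ letters minus $p$, and let $o_d=d/(N-d)$. Then $\Lambda_d=\Psi_d(y_d)$, where

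$$\Psi_d(y)=df(y)+(N-d)f(-o_dy),\qquad f(y)=\sum_{i:\,p_i>0}p_i\varphi(y_i/p_i),$$

and $\varphi(t)=(1+t)\log(1+t)-t$. The ratio $\varphi(\theta t)/\varphi(t)$ extends continuously to $t\in[-1,\infty]$ and increases to $1$ as $\theta\uparrow1$. By Dini's theorem, some $\theta\in[\sqrt\beta,1)$ makes it at least $\sqrt\beta$ everywhere.

If $a\le d$ and $o_a\ge\theta o_d$, then $a\ge\theta d$, and so $\Psi_a(y_d)\ge\sqrt\beta\,\Lambda_d$. The function $\Psi_a$ is convex and $y_d$ is a reverse martingale. Doob's $L^2$ inequality bounds the expected maximum of $e^{\beta\Lambda_d}$ over these $d$ by $4E\exp(\sqrt\beta\,\Lambda_a)$. Since $1/N\le o_d\le N$, at most $C_\beta\log(eN)$ such groups cover all $d$. ∎

Let $r=n^{o(1)}$ be a positive integer. Let $\Gamma_{k,j}$ be the largest sum of $\xi$ over the pieces of $S_k$ produced by cuts

$$\tau_{k-1}\le\pi_0\le\pi_1\le\dots\le\pi_{j+1}\le\tau_k,\qquad \pi_0-\tau_{k-1}\le r,\quad\tau_k-\pi_{j+1}\le r.$$

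Let $\Xi_k$ be the largest value of $\xi(D_-)+\xi(D_+)$, where $D_-\subset S_{k-1}$ and $D_+\subset S_{k+1}$ adjoin $S_k$ and have lengths at most $r$. Nonexistent segments are ignored.

**Proposition 2.** *For each $\gamma>0$, with probability tending to one, $\Gamma_{k,j}+\Xi_k\le(\frac12+\gamma)j(\log n)^2$ for all $k$ and all $j\ge1$.*

*Proof.* Condition on $\mathcal F$ and fix $0<\beta<1$. All error terms below are uniform.

*Step 1: three letters.* For $u\le v$, code the observations of $S_k$ by the three cells $(-\infty,u]$, $(u,v]$ and $(v,\infty)$. Let $\Lambda^{u,v}$ be the maximum of $\Lambda$ over the cuts that define $\Gamma_{k,j}$.

Fix $\pi_{j+1}$ and all $\pi_i$ with even $i$. There are at most $(r+1)^2n_k^{\lfloor j/2\rfloor}$ choices. Make these cuts one at a time. Each adds to $\Lambda$ the single-cut statistic of the piece being cut. Given their letter counts, the resulting pieces are independently and uniformly permuted. Each remaining $\pi_i$ is then a single cut in a piece of its own. Repeated use of Lemma 4 gives

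$$E\exp(\beta\Lambda^{u,v})\le(r+1)^2n_k^{\lfloor j/2\rfloor}\{C_\beta\log(en)\}^{j+2}. \tag{A.10}$$

*Step 2: pairing the tails.* Put $q_0=1/\log n$ and

$$U_-=\{0<G_k\le q_0\},\quad U_0=\{q_0<G_k<1-q_0\},\quad U_+=\{1-q_0\le G_k<1\}.$$

The integrand of $\xi$ vanishes outside these sets. Define

$$T_k=\max\{1,\ \mu(U_-\cup U_0),\ \mu(U_0\cup U_+)\},\qquad T_k^*=\max\Big\{1,\ \max_{|i-k|\le1}\mu(0<G_i<1)\Big\},$$

so that $T_k\le T_k^*$.

Let $\phi(z,q)=z\log(z/q)-z+q\ge0$. A relative entropy is the sum of $\phi$ over the cells. By Taylor's formula, $\phi(z,q)/(z-q)^2$ decreases in $z$. Also $\phi(1-z,1-q)\le(z-q)^2/(1-q)$. These two facts give $\phi(1-z,1-q)\le\phi(z,q)/\phi(1,q)$. Hence $H(z,q)\le\{1+o(1)\}\phi(z,q)$ for $0<q\le q_0$.

Consequently, for $u\in U_-$ and $v\in U_+$, the sum of the binary divergences at $u$ and $v$ is at most $1+o(1)$ times the three-cell divergence. For $u=v$, the binary and three-cell divergences are equal.

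Let $\nu$ be the sum of $\mu|_{U_0}$, placed on the diagonal $u=v$, and the measure

$$\frac{\mu|_{U_-}\otimes\mu|_{U_+}}{\min\{\mu(U_-),\mu(U_+)\}}.$$

If one tail has measure zero, place the other on the diagonal instead. Then $\nu$ has mass at most $T_k$, and $\Gamma_{k,j}\le\{1+o(1)\}\int\Lambda^{u,v}\,d\nu$. By Jensen's inequality, for large $n$ the right side of (A.10) also bounds $E\exp(\beta^2\Gamma_{k,j}/T_k)$.

Similarly, (A.2) gives $E\exp(\beta^2\Xi_k/T_k^*)\le C_\beta(r+1)^2$. The variables $\Xi_k$ and $\Gamma_{k,j}$ are independent. Applying Jensen's inequality to the power $T_k/T_k^*\le1$, we obtain

$$E\exp\Big[\frac{\beta^2(\Gamma_{k,j}+\Xi_k)-T_k\lfloor j/2\rfloor\log n_k}{T_k^*}\Big]\le e^{j\gamma_n} \tag{A.11}$$

for some $\gamma_n=o(\log n)$. We may take $\gamma_n\ge4\log\log n$.

*Step 3: few segments can carry large weight.* Group the indices $k$ by $(\lceil\log n_k\rceil,\lceil T_k\rceil,\lceil T_k^*\rceil)$. There are $O\{(\log n)^3\}$ groups. Consider a group with $N$ members and shortest segment length $m$. Discard two kinds of members.

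- Discard $k$ if $S_{k-1}\cup S_k\cup S_{k+1}$ contains one of the $\lfloor N/20\rfloor$ smallest or largest observations of the sample. This removes at most $3N/10$ members.
- Discard $k$ if $S_k$ contains at least $q_0n_k$ of the $\lfloor Nmq_0/20\rfloor$ smallest observations, or at least $q_0n_k$ of the $\lfloor Nmq_0/20\rfloor$ largest. This removes at most $N/10$ members.

Some member $k$ remains. For $|i-k|\le1$, the inequality $G_i(u)>0$ implies $n\hat F_n(u)\ge N/20$. Also $G_k(u)>q_0$ implies $n\hat F_n(u)\ge Nmq_0/20$. The upper tails behave in the same way. By (A.3), this member, and therefore every member of its group, satisfies

$$T_k^*\le2\log(n/N)+C,\qquad T_k\le2\log(n/N)-\log n_k+C\log\log n. \tag{A.12}$$

*Step 4: the union bound.* Let $N_k$ be the size of the group of $k$. By (A.11), the inequality

$$\beta^2(\Gamma_{k,j}+\Xi_k)\le T_k\lfloor j/2\rfloor\log n_k+T_k^*(\log N_k+2j\gamma_n)$$

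fails with probability at most $e^{-j\gamma_n}/N_k$. The sum of these probabilities over $k$ and $j$ is $O(1/\log n)$.

Write $n_k=n^a$ and $N_k=n^b$. By (A.12), the right side divided by $(\log n)^2$ is at most

$$\lfloor j/2\rfloor\,a(2-a-2b)+2b(1-b)+j\,o(1).$$

For $j=1$ this is at most $1/2+o(1)$. For $j\ge2$ it is at most $j\{1/2+o(1)\}$, because $2b(1-b)\ge0$ and

$$a(2-a-2b)+2b(1-b)=1-(1-a-b)^2-b^2\le1.$$

Taking $\beta$ close to $1$ completes the proof. ∎

In the next two proofs, $P_g$ denotes the mixture $gU(0,1)+(1-g)U(2,3)$.

**Proof of Theorem 2.** (i) On $\Omega$ we have $\zeta_n\ge16b_n$ and $\epsilon\le C/C_0$. Apply Proposition 1(iii).

(ii) By (i), we may assume $\zeta_n\le C_0(\log n)^2$. Then $\Pr(\Omega)\to1$, and $\epsilon\to0$ uniformly on $\Omega$. By Proposition 1(i), $|t_k-\tau_k|\le r$, where $r=\lceil C\bar\zeta/\eta\rceil=n^{o(1)}$.

If $\hat K\ne K$, then in (A.7) we have $\Gamma_k\le\Gamma_{k,j_k}$ and $\xi(D_-)+\xi(D_+)\le\sum_{k=k_1}^{k_2}\Xi_k$. On the event of Proposition 2, it follows that

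$$\zeta_n\le\{(1+1/s)(\tfrac12+\gamma)+o(1)\}(\log n)^2.$$

For large fixed $s$ and small fixed $\gamma$, this contradicts the hypothesis.

(iii) Let $n_1=\lfloor n/2\rfloor$, $F_1=U(1,2)$ and $F_2=P_g$ with $g=(\log n)/n$. Integrating (A.1) over $(1,2)$ shows that $\eta\ge c$. With probability tending to one, three things happen:

- at most $\log n$ observations lie in $(0,1)$;
- one of them has index above $3n/4$;
- $|\hat\tau_1-\tau_1|\le\log n$, by Theorem 1.

Then $\mu\{(1,2)\}\ge\{1-o(1)\}\log n$. The segment $I=[\hat\tau_1,n+1)$ satisfies $\hat F_I\le5(\log n)/n$ on $(1,2)$. Cutting that late observation out of $I$ uses at most two points and raises $R_n$ by at least

$$\int_{(1,2)}\log(1/\hat F_I)\,d\mu\ge\{1-o(1)\}(\log n)^2>2\zeta_n.$$

So $L=1$ does not minimize the BIC. ∎

**Proof of Theorem 3.** Let $g=4\eta/\ell$, so that $g\le4\eta<1/2$. Our models begin with an *active* part of length $n'\le3\sqrt{n\lambda}$, whose segments alternate between $P_0$ and $P_g$. The remaining segments alternate between $U(1,3/2)$ and $U(1,2)$, and bring the number of change-points to $K$. They have length $\lambda$, except for the last one, which has law $U(1,2)$. In both constructions below, $n\ge4K\lambda$ ensures that the last segment has length at least $n/4$.

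We check the signal strengths. On $(1,2)$, the density of $F$ is at least $1/4$. For a change-point not inside the active part, (A.1) and direct integration give

$$\eta_k\ge\tfrac12\int_1^2(F_k-F_{k+1})^2\,du\ge1/24.$$

For a change-point inside the active part, $h^2(F_k,F_{k+1})\ge g$ on $(1,2)$. Since $F(1)\le gn'/n$ and $F(2)\ge1/4$,

$$\eta_k\ge\frac g2\log\frac{F(2)}{F(1)}\ge\frac g2\log\frac{\sqrt{n/\lambda}}{48\eta}\ge\frac{g\ell}4=\eta .$$

So these models belong to $\mathcal P(n,K,\lambda,\eta)$.

(i) Let $J=\lfloor\sqrt K\rfloor$ and $d=\min(\lambda,\lfloor\psi/16\rfloor)\ge1$. The active part consists of $J$ blocks of length $3\lambda$. Each block has one change, after either $\lambda$ or $\lambda+d$ observations. Make these $J$ choices independently and uniformly.

The two laws of a block have overlap

$$(1-g)^d\ge e^{-2gd}\ge(K+1)^{-1/2}\ge1/(2J).$$

So the Bayes error for each choice is at least $1/(4J)$. The blocks are independent, so any rule gets all choices right with probability at most $\{1-1/(4J)\}^J<4/5$. An estimator with all errors below $d/2$ determines all the choices. Finally, $d/2\ge\min(\lambda/2,\psi/64)$.

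(ii) Let $N=\lfloor\sqrt{n/\lambda}\rfloor$, so that $N\ge3$ and $N\ge(n/\lambda)^{1/3}$. The active part consists of $N+2$ blocks of length $\lambda$. One of the $N$ inner blocks has law $P_0$, and all other blocks have law $P_g$.

The hypothesis gives $\lambda\eta\le\sqrt n$, so $\ell\ge\frac12\log n$ and

$$2g\lambda\le\tfrac16\log(n/\lambda)\le\tfrac12\log N.$$

Relative to the law in which all active blocks follow $P_g$, each of the $N$ models has likelihood ratio at most $(1-g)^{-\lambda}\le\sqrt N$. The $N$ events on which all errors are below $\lambda/2$ are disjoint. Their average probability, each under its own model, is therefore at most $N^{-1/2}<3/5$. ∎

**Proof of Theorem 4.** Put $Q_k=G_k$ in case (i) and $Q_k=F_k$ in case (ii). Let $\Delta_k=\varrho(Q_k,Q_{k+1})$. For nested intervals as in Lemma 1,

$$\Pr\{\max_{d\ge m}\varrho^2(\hat F_{I_d},Q_k)>2x/m\}\le3e^{-x}. \tag{A.13}$$

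In case (i) this follows from Lemma 1(i). In case (ii), use the same reverse martingale argument with the inequality $\Pr(m\|\hat F_{I_m}-F_k\|_\infty^2>y)\le2e^{-2y}$ of Massart (1990).

*A uniform bound.* For each $p=1,2,4,\dots$ with $p\le n$, apply (A.13) with $m=p$ and $x=2\log\{en/(\alpha p)\}$ to the pure intervals that start or end at a multiple of $p$. There are at most $2n/p$ nested families. The total failure probability is at most $12\alpha^2/e^2\le\alpha$.

A pure interval $I$ with $4p\le|I|<8p$ splits at a multiple of $p$ into two pieces of length at least $p$. Intervals with $|I|\le3$ are covered directly by $p=1$. Since $\varrho^2(\cdot,Q_k)$ is convex,

$$\varrho(\hat F_I,Q_k)\le\sigma(|I|)\quad\text{for all $k$ and all intervals } I\subset S_k. \tag{A.14}$$

Let $\Omega'$ be the event (A.14), intersected in case (i) with $\{\hat\eta_k\ge\eta_k/432\text{ for all }k\}$. Lemma 2 and $\sum_k\lambda_k\le n$ give the stated probability.

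On $\Omega'$ we have $\lambda_k\Delta_k^2\ge cC_0\log\{n/(\alpha\lambda_k)\}$. Also $\Delta_k^2\le2$. Hence $m_k=\lfloor\lambda_k/8\rfloor\ge1$ and $\sigma(m_k)\le\Delta_k/8$.

*Detection.* By (A.14), no pure window is flagged, while $[\tau_k-m_k,\tau_k+m_k)$ is flagged. So some retained window of half-length at most $m_k$ meets the latter. That retained window lies in $[\tau_k-3m_k,\tau_k+3m_k)$, and so it straddles $\tau_k$ and no other change-point. Retained windows are disjoint and none is pure, so there are exactly $K$ of them.

The $k$th gap lies in $S_k$ and has length at least $n_k/2$. By (A.14), both $\varrho(\tilde F_k,Q_k)$ and $\varrho(\tilde F_{k+1},Q_{k+1})$ are at most $\Delta_k/8$.

*Localization.* Suppose that every pure interval of length at least $m$ that starts or ends at $\tau_k$ has its empirical distribution function within $\Delta_k/4$ of the corresponding $Q_{k+1}$ or $Q_k$. Such a function is within $3\Delta_k/8$ of the correct gap estimate, and at least $5\Delta_k/8$ from the other. So $\tau_k$ beats every index of its window at distance at least $m$, and its score is below $m$.

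The score of $\tilde\tau_k$ is then also below $m$. If the two indices differ, one beats the other, and so $|\tilde\tau_k-\tau_k|<m$.

It remains to choose $m$ so that the supposition fails on $\Omega'$ with probability at most $Ce^{-x}$. In case (i), take $m=\lceil Cx(x+\ell_k)/\eta_k\rceil$, and use Lemma 1(ii) with the calculation following (A.9). In case (ii), take $m=\lceil32x/\kappa_k^2\rceil$ and use (A.13). ∎
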